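\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{titlesec}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tc}{\mathbin{\tilde{\circ}}}
\newcommand{\tx}{\mathbin{\tilde{\otimes}}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\lb}[2]{\,{\underset{#2}{\vphantom{\big|_{Y}}#1}}\,}

\title{\sc The Eilenberg--Zilber theorem and\\ infinitesimal deformations of monoidal categories}
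\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
A short proof is given of the theorem of Panero and Shoikhet [PS] on the $\Theta_2$-complex $A(C)$ of a $\k$-linear (or dg) monoidal category $C$: its third cohomology classifies, modulo twists, the infinitesimal deformations of the composition, the tensor product and the associator. The Eilenberg--Zilber map replaces $A(C)$ by a normalized bicomplex, whose differential can be read off, symbol by symbol, from the definitions of a monoidal category and of a monoidal functor.

As in the original proof, deformations and twists are taken to obey the bicategorical relations defining $A(C)$, which are empty for strict $C$. In the dg case, cochains are chain maps. Examples show that the statement is false without these conventions. The deformations of $C$ subject to no restriction are shown to be classified by $H^3(A(S))$, for any strictification $S$ of $C$.
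}\end{center}}

\section*{\sc Introduction}

\subsection{}
The first thing one asks of a deformation complex is that its cohomology classify the deformations over the dual numbers. For the product of an algebra this is done by the Hochschild complex [G], and for the associator of a monoidal category by the Davydov--Yetter complex [D], [CY]. Panero and Shoikhet combined the two into a complex
$$A(C)=\Tot_{\Theta_2}A(C,C)(\Id,\Id)(\id,\id),$$
whose components are indexed by 2-level trees. Their Theorem 6.3 identifies $H^3(A(C))$ with the infinitesimal deformations of all the linear data of $C$, modulo twists. (References to [PS] are to the arXiv version.)

The proof in loc.cit. begins with a normalization theorem for 2-cocellular complexes. The axioms of a monoidal category are then split into ten relations, whose linearizations are compared with the components of the differential at the eight trees of dimension 4. Finally, closed formulas for a twisted category are derived and expanded.

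\subsection{}
The trees make this long, because they only allow one to deform $f\otimes\id$ and $\id\otimes g$ separately. We therefore dispose of the trees first. Each column of $A(C)$ is the total complex of a multi-cosimplicial vector space, and by the Eilenberg--Zilber theorem it may be replaced by the diagonal. The diagonals form an ordinary bicosimplicial vector space, which is normalized in both directions by the classical theorem (Proposition \ref{ez}). This includes normalization at the unit object, which one needs in order to get a deformation from an arbitrary class.

After that, associativity, interchange, naturality of the associator and the pentagon are exactly the four components of the cocycle equation. Each operation occurring in an axiom contributes one coface or nothing, so the verification consists of writing the axiom down and labelling its symbols. The three axioms of a monoidal functor give the coboundaries in the same way, and no formula for a twisted category is needed. We use only the definitions of [PS], and none of its results.

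\subsection{}
Theorem \ref{main} holds for every $\k$-linear or dg monoidal category, strict or not, over any field $\k$. Two points of its statement have to be made explicit.

First, the cochains of $A(C)$ obey certain {\it bicategorical relations}; we call such cochains {\it balanced}. The proof in [PS] takes the cochains describing a deformation or a twist to be balanced (see Lemmas 6.4 and 6.5 there, and the last step of the proof), and treats this as automatic. It is automatic for strict $C$. In general it has to be a part of the definition, since otherwise the theorem is false (Examples \ref{ex1} and \ref{ex2}). The unrestricted problem is solved, for every $C$, in Corollary \ref{all}.

Second, in the dg case, which is left to the reader in [PS], the cochains have to be chain maps. The statement is false for the cohomology taken with respect to the total degree (Example \ref{ex3}).

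\subsection{}
The diagonal, or rectangular, cochains are not new. As reported in [PT], Shrestha [S] used them to describe deformations of monoidal categories and found their differential in low degrees. Pimenov and Toledo [PT] defined it in all degrees; on non-balanced cochains it has higher components, given by paths in associahedra. In their introduction they regard the complex of [PS] as a subcomplex of theirs, and doubt that the two are quasi-isomorphic in the non-strict case. Proposition \ref{ez} makes the passage to rectangular cochains precise, and Example \ref{ex2} supports their doubt. The diagonal functor $\Delta\times\Delta\to\Theta_2$ is Berger's [B]. Of the seven labelled lines in our proof, (R1) and (T1) are Gerstenhaber's computations, and (R4) and (T3) are those of Davydov and Crane--Yetter. Cochains vanishing at the unit object appear in [Y].

\subsection{\sc Organisation of the paper}
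In Section 1 we recall the complex $A(C)$, and in Section 2 we replace it by a bicomplex. The theorem is stated and proven in Section 3. Section 4, on which the proof does not depend, deals with what happens when the two conventions are dropped.

\section{\sc Reminder on the complex $A(C)$}

\subsection{\sc Balanced cochains}
Let $C$ be a small $\k$-linear monoidal category, with unit $e$ and constraints
$$\alpha\colon X\otimes(Y\otimes Z)\to(X\otimes Y)\otimes Z,\qquad \lambda\colon e\otimes X\to X,\qquad \rho\colon X\otimes e\to X.$$
A {\it word} in $r\ge0$ letters is a parenthesising of these letters, with any number of copies of $e$ inserted. It defines a functor $w\colon C^r\to C$. By the coherence theorem [ML, VII.2], two words in the same letters are connected by a unique {\it canonical} isomorphism, formally composed of $\alpha,\lambda,\rho$. Following [CY], we omit canonical isomorphisms at the source and at the target of the {\it value} of a cochain. We do not omit them in its arguments.

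A {\it string} of length $n$ is an $n$-simplex $x=(X_0\to X_1\to\dots\to X_n)$ of the nerve of $C$. We write $\bar x\colon X_0\to X_n$ for its composite, and $\sigma^*x$ for its pull-back along $\sigma\colon[m]\to[n]$. Strings of equal length are tensored termwise. A {\it cochain of type} $(n_1,\dots,n_p)$ assigns to strings $x_i$ of lengths $n_i$ a morphism $\Psi(x_1,\dots,x_p)$, parallel to $\bar x_1\otimes\dots\otimes\bar x_p$ and linear in every arrow of every string. For $p=0$ it is an element of $C(e,e)$.

Let $y_1,\dots,y_r$ be strings of length $n$, and let $\mathbf w=(w_0,\dots,w_n)$ be words in $r$ letters. They define a string $\mathbf w(y_1,\dots,y_r)$. Its $a$-th object is $w_a$ of the $a$-th objects. Its $a$-th arrow is $w_{a-1}$ of the $a$-th arrows, followed by the canonical isomorphism $w_{a-1}\to w_a$.

\begin{defn}\label{bal}
A cochain $\Psi$ is {\it balanced} if, in each of its arguments, the value
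$\Psi(\dots,\mathbf w(y_1,\dots,y_r),\dots)$ does not depend on $\mathbf w$. The space of balanced cochains of type $(n_1,\dots,n_p)$ is denoted by $A_{n_1,\dots,n_p}$.
\end{defn}

This is the space $A(C,C)(\Id,\Id)(\id,\id)_T$ of [PS, Sect.~3.4, 4.3, 4.5], for the tree $T=([p];[n_1],\dots,[n_p])$. In the language used there, the choices of $\mathbf w$ are the lifts of a morphism of $\Theta_2$ to $\hat\Theta_2$, and all lifts are required to act on $\Psi$ in the same way. If $C$ is strict, every cochain is balanced.

\subsection{\sc The differential}
For fixed $p$, the spaces $A_{n_1,\dots,n_p}$ form a $p$-fold cosimplicial vector space, with the Hochschild operators in each string. The $a$-th coface in the $i$-th direction omits the $a$-th object of $x_i$. If this object is an extreme one, the arrow which is lost is tensored with identities and composed with the value. The codegeneracies insert an identity arrow. Denote the total complex by $(A^{p,\bullet},\delta)$, so that $A^{p,q}=\bigoplus_{n_1+\dots+n_p=q}A_{n_1,\dots,n_p}$.

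An {\it $(n_1,\dots,n_p)$-shuffle} $\sigma$ is a tuple of monotone surjections $\sigma_i\colon[q]\to[n_i]$, $q=\sum n_i$, exactly one of which increases at each of the $q$ steps. Listing the indices of the increasing maps gives a sequence of length $q$, and $\sgn\sigma$ is $-1$ to the number of its inversions. Define $D_j\colon A^{p,q}\to A^{p+1,q}$, for $1\le j\le p$, by the sum over $(n_j,n_{j+1})$-shuffles
$$
(D_j\Psi)(x_1,\dots,x_{p+1})=\sum_\tau\sgn\tau\cdot\Psi(x_1,\dots,\tau_1^*x_j\otimes\tau_2^*x_{j+1},\dots,x_{p+1}).
$$
Let $D_0\Psi$ be $\bar x_1\otimes\Psi(x_2,\dots,x_{p+1})$ if $x_1$ has length $0$, and zero otherwise. Define $D_{p+1}$ symmetrically. All these operators preserve balanced cochains, because faces, degeneracies and tensor products of strings $\mathbf w(\dots)$ have the same form. The complex $A(C)$ is the total complex of $A^{\bullet,\bullet}$, with
$$d=\textstyle\sum_j(-1)^jD_j+(-1)^{p+1}\delta\quad\text{on }A^{p,q}.$$
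(To pass to the signs of a bar construction, as in [PS, Sect.~2.2], multiply $A_{n_1,\dots,n_p}$ by $(-1)^{\sum(p-i+1)n_i}$.)

\subsection{\sc The dg case}
If $C$ is a dg monoidal category, a cochain is required to be a multilinear {\it chain map}, that is, to be closed and of internal degree $0$, as the structure maps of $C$ are. Every formula in Sections 1--3 is then an identity between multilinear chain maps, to be read with the Koszul sign rule. Thus the two cases are treated simultaneously.

\section{\sc Rectangular cochains}

\subsection{\sc The bicomplex $N$}
Put $B^{p,q}=A_{q,\dots,q}$, with $p$ indices. For fixed $p$, it is the diagonal of the $p$-fold cosimplicial space above, so the {\it vertical} coface $\delta_a$ omits the $a$-th object in all strings at once. The {\it horizontal} cofaces send $\Psi\in B^{p,q}$ to
$$
\partial_0\Psi=\bar x_1\otimes\Psi(x_2,\dots,x_{p+1}),\quad
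\partial_j\Psi=\Psi(\dots,x_j\otimes x_{j+1},\dots),\quad
\partial_{p+1}\Psi=\Psi(x_1,\dots,x_p)\otimes\bar x_{p+1},
$$
and the horizontal codegeneracies insert the constant string at $e$. The cosimplicial identities hold because a balanced cochain does not distinguish $x\otimes(y\otimes z)$ from $(x\otimes y)\otimes z$, nor $e\otimes x$ and $x\otimes e$ from $x$. Horizontal and vertical operators commute because $\otimes$ is a functor. Thus $B$ is a bicosimplicial vector space. We set
$$\partial=\textstyle\sum_j(-1)^j\partial_j,\qquad\delta=\sum_a(-1)^a\delta_a,\qquad d=\partial+(-1)^{p+1}\delta.$$

Let $N_v\subset B$ consist of the cochains killed by the vertical codegeneracies. These vanish whenever, for some $a$, the $a$-th arrows of all strings are identities. Let $N\subset N_v$ consist of those killed by the horizontal codegeneracies as well. Note that $N_v^{0,q}=0$ for $q>0$.

\subsection{\sc The comparison}
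We use two classical theorems, in their cosimplicial form.
\begin{itemize}
\item[(N)] For a cosimplicial vector space, the common kernel of the codegeneracies is a subcomplex, and its inclusion is a quasi-isomorphism [W, 8.3.8].
\item[(EZ)] For a $p$-fold cosimplicial vector space $X$, the shuffle map $\nabla=\sum_\sigma\sgn\sigma\cdot X(\sigma)$ is a quasi-isomorphism from the complex of the diagonal of $X$ to the total complex of $X$. (See [DP, \S2] or [W, 8.5] for $p=2$, and iterate.)
\end{itemize}
In our case $\nabla\colon B^{p,q}\to A^{p,q}$ is
$$(\nabla\Psi)(x_1,\dots,x_p)=\sum_\sigma\sgn\sigma\cdot\Psi(\sigma_1^*x_1,\dots,\sigma_p^*x_p).$$

\begin{prop}\label{ez}
The map $\nabla\colon\Tot N\to A(C)$ is a quasi-isomorphism of complexes.
\end{prop}
\begin{proof}
We claim that $D_j\nabla=\nabla\partial_j$ on $N_v^{p,q}$. For $1\le j\le p$, this says that a shuffle of $p+1$ strings is the same as a shuffle of $x_j$ with $x_{j+1}$, followed by a shuffle of the result with the other strings; the inversions add up. For $j=0$, the two sides agree by definition if $x_1$ has length $0$. If not, the left-hand side is zero, and the right-hand side is a sum of terms $\pm\bar x_1\otimes\Psi(\sigma_2^*x_2,\dots,\sigma_{p+1}^*x_{p+1})$. At a step where $\sigma_1$ increases, all strings under $\Psi$ have identity arrows, so each term is zero. The case $j=p+1$ is symmetric.

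Thus $N\hookrightarrow N_v\xrightarrow{\nabla}A^{\bullet,\bullet}$ are maps of first quadrant bicomplexes. The first is a quasi-isomorphism for each fixed $q$, by (N). The second is a quasi-isomorphism for each fixed $p$, by (N) and (EZ). Hence both are quasi-isomorphisms on the total complexes.
\end{proof}

\section{\sc The complex $A(C)$ as a deformation complex}

\subsection{\sc Deformations and twists}\label{defs}
Keep the objects of $C$ and their tensor products, and extend the scalars in the morphisms to $\k[t]/(t^2)$. An element $\pi=(\kappa,\beta,\gamma)\in B^{1,2}\oplus B^{2,1}\oplus B^{3,0}$ defines new operations
\begin{equation}\label{ops}
g\tc f=g\circ f+t\kappa(g,f),\qquad f\tx g=f\otimes g+t\beta(f,g),\qquad \ta_{X,Y,Z}=\alpha_{X,Y,Z}+t\gamma(X,Y,Z),
\end{equation}
where $\kappa(g,f)$ is the value on the string formed by $f$ followed by $g$. Denote these data by $C_\pi$. They are an {\it infinitesimal deformation} of $C$ if they form a monoidal category with the old identity morphisms and the old $e,\lambda,\rho$, and if the products $f\otimes\id_e$ and $\id_e\otimes f$ are unchanged.

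An element $\omega=(\varphi,\psi)\in B^{1,1}\oplus B^{2,0}$ with $\varphi(\id_X)=0$ and $\psi(e,X)=\psi(X,e)=0$, that is, an element of degree 2 of $\Tot N$, defines
$$F(X)=X,\qquad F(f)=f+t\varphi(f),\qquad J_{X,Y}=\id+t\psi(X,Y)\colon F(X\otimes Y)\to FX\otimes FY.$$
It is a {\it twist} from a deformation $C_\pi$ to a deformation $C_{\pi'}$ if $(F,J)$, with the identity as the unit constraint, is a strong monoidal functor $C_\pi\to C_{\pi'}$. The conditions on units in both definitions are those of [PS, Sect.~6.1].

\begin{theorem}[Panero--Shoikhet]\label{main}
Let $C$ be a $\k$-linear or dg monoidal category. The assignment $C_\pi\mapsto[\nabla\pi]$ is a linear isomorphism from the space of infinitesimal deformations of $C$ modulo twists onto $H^3(A(C))$.
\end{theorem}

\subsection{\sc A proof of Theorem \ref{main}}
Non-strictness is taken care of by the following observation.

\begin{lemma}\label{can}
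Let $\kappa,\beta,\varphi$ belong to $N_v$. Let $c\colon w\to w'$ and $c'\colon w'\to w''$ be canonical isomorphisms between words in $r$ letters, let $c_1,c_2$ be any canonical isomorphisms, and let $\mathbf f$ be a morphism of $C^r$. Then
$$\kappa(c,w(\mathbf f))=\kappa(w'(\mathbf f),c)=0,\qquad\kappa(c',c)=0,\qquad\beta(c_1,c_2)=0,\qquad\varphi(c)=0.$$
\end{lemma}
\begin{proof}
Each string occurring here has the form $\mathbf w(\dots)$. By Definition \ref{bal}, we may replace all its words by a single one. The canonical isomorphisms then become identities, and the value is zero.
\end{proof}

By Proposition \ref{ez}, it is enough to show that deformations are the 3-cocycles of $\Tot N$, and that $\omega$ is a twist from $C_\pi$ to $C_{\pi'}$ if and only if $\pi-\pi'=d\omega$.

\medskip\noindent{\it Units.}
The conditions that the identities remain neutral, that $\id\tx\id=\id$, and that the products with $\id_e$ are unchanged, say precisely that $\kappa,\beta\in N$. Assume this. By Lemma \ref{can}, $\lambda$ and $\rho$ remain natural. All constraints are invertible, because they are so modulo $t$. Consider the three triangles
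$$
(\lambda\otimes\id)\circ\alpha_{e,X,Y}=\lambda,\qquad(\rho\otimes\id)\circ\alpha_{X,e,Y}=\id\otimes\lambda,\qquad\rho\circ\alpha_{X,Y,e}=\id\otimes\rho.
$$
The middle one is an axiom, and all three hold in any monoidal category [K]. By Lemma \ref{can}, the only symbol in them affected by the deformation is $\alpha$. So they hold in $C_\pi$ exactly when $\gamma\in N$. Therefore $C_\pi$ is a deformation if and only if $\pi\in N$ and the four remaining axioms (R1)--(R4) below hold.

\medskip\noindent{\it Cocycles.}
Let $\pi\in N$. As $t^2=0$, the coefficient of $t$ in any expression is a sum over its deformed symbols: one symbol is replaced by its correction term from \eqref{ops}, and all the others are left undeformed. We write under each symbol the term which it contributes. The zeros come from Lemma \ref{can}.
\begin{gather}
h\lb{\tc}{\delta_1\kappa}(g\lb{\tc}{\delta_3\kappa}f)\;=\;(h\lb{\tc}{\delta_0\kappa}g)\lb{\tc}{\delta_2\kappa}f\tag{R1}\\[3mm]
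(f'\lb{\tc}{\partial_2\kappa}f)\lb{\tx}{\delta_1\beta}(g'\lb{\tc}{\partial_0\kappa}g)\;=\;(f'\lb{\tx}{\delta_0\beta}g')\lb{\tc}{\partial_1\kappa}(f\lb{\tx}{\delta_2\beta}g)\tag{R2}\\[3mm]
\lb{\ta}{\delta_0\gamma}\lb{\tc}{0}\big(f\lb{\tx}{\partial_2\beta}(g\lb{\tx}{\partial_0\beta}h)\big)\;=\;\big((f\lb{\tx}{\partial_3\beta}g)\lb{\tx}{\partial_1\beta}h\big)\lb{\tc}{0}\lb{\ta}{\delta_1\gamma}\tag{R3}\\[3mm]
(\lb{\ta_{X,Y,Z}}{\partial_4\gamma}\lb{\tx}{0}\id)\lb{\tc}{0}\lb{\ta_{X,Y\otimes Z,W}}{\partial_2\gamma}\lb{\tc}{0}(\id\lb{\tx}{0}\lb{\ta_{Y,Z,W}}{\partial_0\gamma})\;=\;\lb{\ta_{X\otimes Y,Z,W}}{\partial_1\gamma}\lb{\tc}{0}\lb{\ta_{X,Y,Z\otimes W}}{\partial_3\gamma}\tag{R4}
\end{gather}
Each non-zero label is just the definition of that coface. For instance, in the left-hand side of (R3) the outer $\tx$ contributes $\beta(f,g\otimes h)=(\partial_2\beta)(f,g,h)$. The symbol $\ta$ contributes the value of $\gamma$ at the targets of $f,g,h$, precomposed with $f\otimes(g\otimes h)$, which is $(\delta_0\gamma)(f,g,h)$. The axioms hold modulo $t$, so they are equivalent to
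$$\delta\kappa=0,\qquad\partial\kappa-\delta\beta=0,\qquad\partial\beta+\delta\gamma=0,\qquad\partial\gamma=0,$$
that is, to $d\pi=0$.

\medskip\noindent{\it Coboundaries.}
Denote the operations of $C_{\pi'}$ by $\circ',\otimes',\alpha'$. The unit axioms for $(F,J)$ reduce to $F(\lambda)=\lambda$ and $F(\rho)=\rho$, and hold by Lemma \ref{can}. The other three axioms are
\begin{gather}
\lb{F}{\delta_1\varphi}(g\lb{\tc}{\kappa}f)\;=\;\lb{F}{\delta_0\varphi}(g)\lb{\circ'}{\kappa'}\lb{F}{\delta_2\varphi}(f)\tag{T1}\\[3mm]
\lb{J}{\delta_0\psi}\lb{\circ'}{0}\lb{F}{\partial_1\varphi}(f\lb{\tx}{\beta}g)\;=\;\big(\lb{F}{\partial_2\varphi}(f)\lb{\otimes'}{\beta'}\lb{F}{\partial_0\varphi}(g)\big)\lb{\circ'}{0}\lb{J}{\delta_1\psi}\tag{T2}\\[3mm]
(\lb{J_{X,Y}}{\partial_3\psi}\lb{\otimes'}{0}\id)\lb{\circ'}{0}\lb{J_{X\otimes Y,Z}}{\partial_1\psi}\lb{\circ'}{0}\lb{F}{0}(\lb{\ta}{\gamma})\;=\;\lb{\alpha'}{\gamma'}\lb{\circ'}{0}(\id\lb{\otimes'}{0}\lb{J_{Y,Z}}{\partial_0\psi})\lb{\circ'}{0}\lb{J_{X,Y\otimes Z}}{\partial_2\psi}\tag{T3}
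\end{gather}
The zero under $F$ is $\varphi(\alpha)=0$. The other zeros occur because $J\equiv\id$ modulo $t$ and $\pi'\in N$. The three lines say that
$$\kappa-\kappa'=\delta\varphi,\qquad\beta-\beta'=\partial\varphi-\delta\psi,\qquad\gamma-\gamma'=\partial\psi,$$
that is, $\pi-\pi'=d\omega$. This proves Theorem \ref{main}.\qed

\begin{remark}
In [PS] a deformation is recorded by $\kappa$, $\gamma$, $\beta^\ell(f,Y)=\beta(f,\id_Y)$ and $\beta^r(X,g)=\beta(\id_X,g)$. These are the four components of $\nabla\pi$, so our isomorphism is the one constructed there. Conversely, for $f\colon X\to X'$ and $g\colon Y\to Y'$, the interchange law gives
$$\beta(f,g)=\beta^\ell(f,Y')\circ(\id\otimes g)+(f\otimes\id)\circ\beta^r(X,g)+\kappa(f\otimes\id,\id\otimes g).$$
Hence $\pi$ is balanced if and only if these four components are, and the two descriptions give the same deformations.
\end{remark}

\section{\sc Unrestricted deformations}

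\subsection{\sc The conventions are necessary}

\begin{example}\label{ex1}
Let $R=\k[s]/(s^2)$ and $u=1+s$. Let $C$ have a single object $e$, with $C(e,e)=R$. Both $\circ$ and $\otimes$ are the product of $R$, $\alpha=1$, and $\lambda=\rho=u$ (compare [CG]).

In Definition \ref{bal} take $r=1$, and change one word $w_a$ from $(-)$ to $e\otimes(-)$. This multiplies the arrow entering the $a$-th object by $u^{-1}$, and the arrow leaving it by $u$. So in a balanced cochain a factor $u$ can be moved from any arrow to its neighbour and, taking $a=0$, from the first arrow to the value. As $u$ generates $R$, balanced cochains are $R$-multilinear, and are determined by their values on identities. Hence $N^{p,q}=0$ for $q>0$. Also $N^{3,0}=0$, since $e$ is the only object. Thus $H^3(A(C))=0$.

Now apply the same construction to $\tilde R=\k[t,s]/(t^2,s^2-t)$. The result satisfies all requirements of Section \ref{defs}, except that $\pi$ is not balanced. It is non-trivial already as a deformation of the algebra $R$, since $(s+tb)^2=t(1+2sb)\ne0$ for every $b\in R$.
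\end{example}

\begin{example}\label{ex2}
The same happens with a strict unit. Let $\operatorname{char}\k=0$. Let $C$ have the objects $n\in\mathbb Z$, with $m\otimes n=m+n$, $C(n,n)=R$, and $C(m,n)=0$ for $m\ne n$. Morphisms are composed and tensored by multiplication. Put $\lambda=\rho=1$ and $\alpha_{a,b,c}=u^{abc}$. Every $n$ is a sum $a+b+c$ with $abc\neq0$, and then $u^{abc}=1+abc\,s$ generates $R$. The argument above, with $r=3$, gives $N^{p,q}=0$ for $q>0$. The remaining row computes the cohomology of the group $\mathbb Z$, so $H^3(A(C))=H^3(\mathbb Z,R)=0$. Replacing $R$ by $\tilde R$ again gives a non-trivial, non-balanced deformation.
\end{example}

\begin{example}\label{ex3}
Let $C$ be the strict dg monoidal category with one object and $C(e,e)=\k[z]/(z^2)$, where $\deg z=3$ and the differential is zero. It has no non-zero deformations: $\kappa(z,z)$ and $\beta(z,z)$ have degree 6, and all other values of $\pi$ vanish by normalization. If cochains of all internal degrees are admitted, then $z\in C(e,e)$ is a cocycle of total degree 3 with $p=0$. It is not a coboundary, since coboundaries have no component with $p=0$.
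\end{example}

\subsection{\sc All deformations of a monoidal category}
By a {\it lift} of $C$ we mean any $\k[t]/(t^2)$-linear (dg) monoidal structure, on the objects of $C$ and the spaces (complexes) $C(X,Y)\otimes\k[t]/(t^2)$, which reduces to $C$ modulo $t$. Nothing is assumed to be balanced, and the identities, $\lambda$ and $\rho$ may be deformed too. Two lifts are {\it equivalent} if the monoidal functor $\Id_C$ lifts to a strong monoidal functor between them.

Recall that $C$ is monoidally equivalent to a strict monoidal category [ML, XI.3]. Its objects are the finite sequences of objects of $C$, and its morphisms are those between their tensor products in $C$. So it is again $\k$-linear (resp., dg).

\begin{coroll}\label{all}
Let $C$ be a $\k$-linear or dg monoidal category, and $S$ a strict one monoidally equivalent to it. The equivalence classes of lifts of $C$ are in bijection with $H^3(A(S))$.
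\end{coroll}
\begin{proof}
Let $U\colon C\to C'$ be a strong monoidal functor which is bijective on each space of morphisms, and let $E$ be a lift of $C'$. Lift in any way the action of $U$ on morphisms and the constraints of $U$. They stay invertible, so by transport of structure there is a unique lift of $C$ from which they define a strong monoidal functor to $E$. If $U$ lifts to $U_1\colon E_1\to E$ and to $U_2\colon E_2\to E$, then $U_2^{-1}U_1$, with the inverse taken on morphisms, is an equivalence of lifts. We get a map $U^*$ on classes of lifts, compatible with composition and identities. If $U$ and $U'$ are monoidally isomorphic, conjugation by lifts of the components of the isomorphism turns a lift of $U$ into a lift of $U'$, so that $U^*=U'^*$. Thus monoidal equivalences induce bijections, and we may assume $C=S$.

Now every cochain is balanced, and it remains to normalize the units. Let $E$ be a lift, with identities $\id_X+tv_X$ and unit constraints $\tilde\lambda,\tilde\rho$. Transport its structure along the lift of $\Id$ which sends $f\colon X\to Y$ to $f+t\,v_Y\circ f$, and has $J_{e,X}=\tilde\lambda_X^{-1}$, $J_{X,e}=\tilde\rho_X^{-1}$, and identities of $E$ as the other constraints. This is consistent, as $\tilde\lambda_e=\tilde\rho_e$ [K]. The new lift has the old identities, and $\lambda=\rho=\id$. By naturality of the latter, $\id_e\tx f=f=f\tx\id_e$. So it is a deformation in the sense of Section \ref{defs}.

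Finally, let an equivalence between two such deformations have the unit constraint $\iota\colon F(e)\to e$. Conjugating it by the family equal to $\iota$ at $e$ and to the identity elsewhere, we may assume $\iota=\id$. The unit axioms then give $J_{e,X}=J_{X,e}=\id$, so the equivalence is a twist. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
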